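\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cprod}{\mathbin{\square}}
\DeclareMathOperator{\E}{E}

\title{Flip Gray codes for rooted planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lucas proved in 1987 that the triangulations of a polygon can be listed cyclically so that consecutive ones differ in a single flip.
We settle the corresponding problem for combinatorial triangulations with interior vertices, up to finitely many cases.
For all sufficiently large~$n$ and all $3\leq k\leq n$, the flip graph on rooted triangulations with $n$ vertices, $k$ of them on the outer face, has a Hamilton path between any two of its vertices.
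In particular, rooted maximal planar graphs with $n$ vertices have a cyclic flip Gray code.
We derive this from a sufficient condition for Hamilton-connectedness that assumes neither regularity nor expansion.
\end{abstract}

\maketitle

\section{Introduction}

For $3\leq k\leq n$, a \emph{rooted triangulation of type~$(n,k)$} is a simple plane graph with $n$ vertices whose outer face is bounded by a cycle with vertices labeled $1,\ldots,k$ in this order, and whose inner faces are triangles.
The other $n-k$ vertices are unlabeled.
Formally, an \emph{isomorphism} is a bijection between the vertex sets that fixes $1,\ldots,k$ and maps inner faces to inner faces, and we identify isomorphic triangulations.
If an edge~$ab$ lies in two inner faces~$abc$ and~$abd$, and $cd$ is not an edge, then \emph{flipping}~$ab$ means replacing it by~$cd$.
The \emph{flip graph}~$F_{n,k}$ has the rooted triangulations of type~$(n,k)$ as vertices, with an edge between any two that differ in a flip.

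These objects were counted by Tutte~\cite{Tut62} and Brown~\cite{Bro64}.
For $k=3$ they are the rooted maximal planar graphs, with counting sequence $1,1,3,13,68,399,\ldots$.
The study of flips in maximal planar graphs goes back to Wagner~\cite{Wag36}, who proved that any two of them with the same number of vertices are connected by flips.
Much of the later work concerns flip distances; see the survey~\cite{BH09}.

A Hamilton path or cycle in a flip graph is called a \emph{Gray code}~\cite{Sav97,Mut23}.
For $k=n$, the graph~$F_{n,n}$ is the graph of the associahedron, and Lucas~\cite{Luc87} proved that it has a Hamilton cycle for $n\geq 5$.
Hurtado and Noy~\cite{HN99} gave a simpler proof.
They contract an outer edge, observe that the fibers of this map are paths, and traverse the fibers in alternating directions.
This principle has since been extended to many other objects~\cite{HHMW22,BHP26}.

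In the presence of interior vertices, contracting a prescribed edge may create parallel edges.
Moreover, the flip graph is far from regular, as the degrees in~$F_{n,3}$ range from roughly~$n$ to roughly~$3n$.
Avis~\cite{Avi96} and Li and Nakano~\cite{LN01} gave efficient algorithms that list rooted triangulations by traversing a tree, but consecutive outputs need not differ in a flip.
A listing with at most three flips per step exists because the cube of a connected graph has a Hamilton path~\cite{Sek60}.
To the best of our knowledge, it has remained open whether one flip per step suffices, even for $k=3$ and even if we only ask for a Hamilton path.

\subsection{Our results}

A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamilton path.
Our main result is that there is an absolute constant~$n_0$ such that $F_{n,k}$ is Hamilton-connected for all $n\geq n_0$ and all $3\leq k\leq n$ (Theorem~\ref{thm:main}).
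Consequently, all but finitely many of the graphs~$F_{n,k}$ have a Hamilton cycle (Corollary~\ref{cor:gray}).
Some exceptions are unavoidable (Remark~\ref{rem:small}).
The constant~$n_0$ obtained from our proof is enormous, and we do not determine the exceptions.

The proof rests on a general criterion (Theorem~\ref{thm:general}) for graphs in which many moves commute.
We cover almost all vertices by disjoint subgraphs of constant size, link these subgraphs along two spanning trees, and attach the remaining vertices one by one.
A strategy of this kind, with subcubes packed by the R\"odl nibble, was used by Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO21} for random subgraphs of the hypercube.
Our graphs have no global product structure, and the only global property that we assume is connectivity.
We avoid parity obstructions by including an odd cycle in each of the small subgraphs.

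\subsection{Outline of this paper}

In Section~\ref{sec:general} we prove the general criterion.
In Section~\ref{sec:tri} we verify its assumptions for rooted triangulations.
Section~\ref{sec:open} lists some open questions.

\section{A sufficient condition for Hamilton-connectedness}
\label{sec:general}

\subsection{Preliminaries}

We write $[m]:=\{1,\ldots,m\}$, $Q_K$ for the $K$-dimensional hypercube, and $\cprod$ for the Cartesian product of graphs.
Throughout this section we fix reals $0<c\leq 1$ and $C>0$ and an integer $\ell\geq 3$, and we define
\begin{equation}
\label{eq:const}
\Delta:=\lceil 10^4\ell/c\rceil,\qquad K:=8\ell\Delta+1,\qquad t:=\ell\,2^K,\qquad \beta:=\frac{c}{15},\qquad \varepsilon:=\frac{c}{8t}.
\end{equation}
Note that $K$ does not depend on~$C$, and that $2^K\geq 10^4/c$.
A \emph{tile} in a graph is a subgraph, not necessarily induced, that is isomorphic to $L\cprod Q_K$ for some connected non-bipartite graph~$L$ with at most $\ell$ vertices.
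Every tile has between $3\cdot 2^K$ and~$t$ vertices.

We consider a finite graph~$\Gamma$ and an integer~$n$ that satisfy the following conditions.
\begin{enumerate}[label=(h\arabic*),leftmargin=10mm,itemsep=2pt]
\item $\Gamma$ is connected and has maximum degree at most~$3n$.
\item For every walk $x_0,\ldots,x_r$ in~$\Gamma$ with $0\leq r\leq 3$, there are an integer $m\geq cn$ and vertices~$x_i^A$, for $0\leq i\leq r$ and $A\subseteq[m]$, with $x_i^\emptyset=x_i$ and with the following two properties.
For each~$A$, the sequence $x_0^A,\ldots,x_r^A$ is a walk.
For each~$i$, the map $A\mapsto x_i^A$ is injective and sends sets that differ in one element to adjacent vertices.
\item There are nonnegative weights on the tiles of~$\Gamma$ such that the tiles containing any given vertex have total weight between $1-C/n$ and $1+C/n$, and the tiles containing any two given distinct vertices have total weight at most~$C/n$.
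\end{enumerate}
By~(h2) with $r=0$, the minimum degree of~$\Gamma$ is at least~$cn$.
In this section, $n$ is sufficiently large in terms of $c,\ell,C$, and all asymptotic notation refers to $n\to\infty$ with $c,\ell,C$ fixed.
The number of vertices of~$\Gamma$ is arbitrary.

We will use the following known results.
The first one strengthens a theorem of Caha and Koubek.

\begin{lemma}[\cite{GD08}]
\label{lem:cube}
Let $q\geq 1$ and $K>2q$.
Given $q$ disjoint pairs of vertices of~$Q_K$, each pair at odd distance, there are $q$ disjoint paths that join these pairs and cover all vertices of~$Q_K$.
\end{lemma}

The second one is the rounding theorem of Kir\'aly, Lau and Singh, in its linear programming form.

\begin{lemma}[\cite{KLS12}]
\label{lem:kls}
Consider a matroid on a set~$E$, subsets $E_1,\ldots,E_p\subseteq E$ such that each element lies in at most $d$ of them, and integers $b_1,\ldots,b_p$.
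If some vector~$\xi$ in the base polytope satisfies $\sum_{e\in E_i}\xi_e\leq b_i$ for all~$i$, then some basis contains at most $b_i+2d-1$ elements of~$E_i$ for all~$i$.
\end{lemma}

We also need two concentration inequalities, the second of which is due to Talagrand.

\begin{lemma}
\label{lem:conc}
Let $X$ be a function of independent indicator variables~$I_f$ with means~$p_f$, such that changing~$I_f$ changes~$X$ by at most $c_f\leq\gamma$.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item \textup{(\cite{War16})} For $s>0$ we have $\Pr(|X-\E X|\geq s)\leq 2\exp\big(-s^2/(2\sum_f p_fc_f^2+2\gamma s/3)\big)$.
\item \textup{(\cite[Section~7.7]{AS16})} Suppose that for every integer~$b\geq 0$, the event $X\geq b$ can always be certified by the values of at most $2b$ variables.
Then for all such~$b$ and all $s>0$ we have $\Pr(X\leq b-s\gamma\sqrt{2b})\Pr(X\geq b)\leq e^{-s^2/4}$.
\end{enumerate}
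\end{lemma}

We apply the Lov\'asz local lemma~\cite[Chapter~5]{AS16} in the following form.
Suppose that independent random choices are made for some tiles, and that each vertex of~$\Gamma$ has $O(1)$ bad events, determined by the tiles within distance~$O(1)$ of it.
By~(h1), each event is mutually independent of all but $n^{O(1)}$ others.
Hence, if each has probability $\exp(-n^{\Omega(1)})$, then they can all be avoided.

\subsection{Paths in tiles}

We first show that a tile can be traversed in any prescribed way.
As in~\cite{HN99,HHMW22}, we lift a walk by running through the fibers above its vertices.
Here the fibers are hypercubes, which allows us to visit each of them several times.

\begin{lemma}
\label{lem:tile}
Given $p$ disjoint pairs of vertices of a tile, where $1\leq p\leq\Delta$, there are $p$ disjoint paths in the tile that join these pairs and cover all its vertices.
\end{lemma}

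\begin{proof}
Write the tile as $L\cprod Q_K$, and consider one of the pairs, say $(a,x)$ and~$(b,y)$.
There is a walk $a=a_0,\ldots,a_j=b$ in~$L$ that visits all vertices, such that $j+1\leq 4\ell$ and $j+1$ has the same parity as the distance between~$x$ and~$y$.
Indeed, we walk around a spanning tree, then take a shortest path to~$b$, and insert an odd cycle if the parity is wrong.

Choose vertices $x=z_0,z_1,\ldots,z_{j+1}=y$ of~$Q_K$ such that consecutive ones have odd distance.
We do this for all $p$ pairs.
As $2^{K-1}>4\ell\Delta+2\Delta$, we can choose all the intermediate vertices~$z_1,\ldots,z_j$, over all pairs, distinct from each other and from the second coordinates of the $2p$ given vertices.

For $0\leq i\leq j$ we request a path from~$(a_i,z_i)$ to~$(a_i,z_{i+1})$ in the fiber $\{a_i\}\times Q_K$.
Every fiber receives at least one and at most $4\ell\Delta$ requests, and their ends are distinct.
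By Lemma~\ref{lem:cube}, the requests can be served by disjoint paths that cover the fiber.
Joining these paths by the edges between $(a_i,z_{i+1})$ and~$(a_{i+1},z_{i+1})$, $0\leq i<j$, proves the lemma.
\end{proof}

\subsection{Packing tiles}

We now fix two distinct vertices~$u$ and~$v$ of~$\Gamma$, which will be the ends of the Hamilton path.
The next lemma is a local version of the nibble of R\"odl~\cite{Rod85} and Pippenger and Spencer~\cite{PS89}, with weights as in Kahn~\cite{Kah96}.

\begin{lemma}
\label{lem:pack}
There is a family~$\cT$ of disjoint tiles such that the set~$U$ of uncovered vertices contains~$u$ and~$v$, and every vertex of~$\Gamma$ has at most $\varepsilon n$ neighbors in~$U$.
\end{lemma}

\begin{proof}
Choose a constant $\theta>0$ so small that $R:=\lceil\theta^{-1}\ln(12/\varepsilon)\rceil$ satisfies $31\theta^2tR\leq\varepsilon/3$.
We proceed in $R$ rounds.
Before each round, some vertices are \emph{alive}, and we have weights~$w$ on the tiles that consist of alive vertices.
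Let $w(x)$ and $w(x,y)$ be the total weights of the tiles containing~$x$, and containing both~$x$ and~$y$, respectively.
We maintain that
\begin{equation}
\label{eq:inv}
w(x)=1+o(1)\quad\text{and}\quad w(x,y)=O(1/n)
\end{equation}
uniformly for all alive $x\neq y$.
In particular, every tile has weight~$O(1/n)$.
Initially all vertices are alive, and \eqref{eq:inv} holds by~(h3).

In one round, we select each tile~$f$ independently with probability $p_f:=\theta w(f)$.
All vertices of selected tiles cease to be alive.
A selected tile is added to~$\cT$ if it meets no other selected tile, and otherwise its vertices are \emph{wasted}.
Each tile~$f$ whose $|f|$ vertices all stay alive gets the new weight $w'(f):=e^{\theta(|f|-1)}w(f)$.
The second part of~\eqref{eq:inv} is preserved, as there are only $O(1)$ rounds.
We control three random variables.

For an alive vertex~$x$, let $X_x$ be the sum of $e^{\theta(|g|-1)}w(g)$ over all tiles $g\ni x$ that meet no selected tile avoiding~$x$.
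If $x$ stays alive, then $w'(x)=X_x$.
By~\eqref{eq:inv}, the tiles that meet~$g$ and avoid~$x$ have total weight $|g|-1+o(1)$, so $\E X_x=1+o(1)$.
The choice for a tile $f\not\ni x$ changes~$X_x$ by at most $c_f:=e^{\theta t}\sum_{y\in f}w(x,y)=O(1/n)$.
Moreover,
\[
\sum_{f\not\ni x}p_fc_f\leq\theta e^{\theta t}\sum_{y\neq x}w(x,y)\,w(y)=O(1),
\]
because $\sum_{y\neq x}w(x,y)\leq t\,w(x)$.
Thus $\sum_f p_fc_f^2=O(1/n)$, and Lemma~\ref{lem:conc}~(i) shows that $|X_x-\E X_x|\leq n^{-1/3}$, except with probability $\exp(-\Omega(n^{1/3}))$.

For an arbitrary vertex~$x$ with $\alpha n$ alive neighbors before the round, let $Y_xn$ be this number after the round.
We have $\E Y_x=e^{-\theta}\alpha+o(1)$.
The choice for~$f$ changes~$Y_x$ by at most~$c_f$, where now $c_fn$ is the number of neighbors of~$x$ in~$f$.
Again $c_f=O(1/n)$ and $\sum_fp_fc_f=O(1)$, so $Y_x$ satisfies the same concentration bound.

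Lastly, for an arbitrary vertex~$x$, let $W_x$ be the number of its neighbors that are wasted in this round.
We have $\E W_x\leq 3n\cdot 2\theta\cdot 2\theta t$, so $\Pr(W_x\leq 24\theta^2tn)\geq 1/2$.
Selecting one more tile~$f$ can newly waste only the vertices of~$f$ and of at most~$t$ disjoint tiles that meet~$f$, so it changes~$W_x$ by at most $t+t^2$.
Each wasted vertex is certified by two selected tiles.
Lemma~\ref{lem:conc}~(ii) with $b=\lceil 30\theta^2tn\rceil$ therefore gives $W_x\leq 31\theta^2tn$, except with probability $\exp(-\Omega(n))$.

By the local lemma, all these bounds hold simultaneously for some outcome of the round.
After $R$ such rounds, every vertex has at most $(3e^{-\theta R}+o(1))n\leq\varepsilon n/3$ alive neighbors and at most $\varepsilon n/3$ wasted neighbors.
We finish by removing from~$\cT$ the at most two tiles that contain~$u$ or~$v$.
\end{proof}

From now on we fix $\cT$ and~$U$ as in Lemma~\ref{lem:pack}.
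We set aside one vertex per tile for attaching the vertices of~$U$.

\begin{lemma}
\label{lem:ports}
There is a set~$Z$ consisting of one vertex from each tile of~$\cT$ such that
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item every vertex of~$\Gamma$ has at most $\beta n$ neighbors in $B:=U\cup Z$;
\item we can assign to each vertex of~$U$ two of its neighbors in~$Z$, using no vertex of~$Z$ twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose one vertex from each tile uniformly and independently.
The number of neighbors in~$Z$ of a fixed vertex is a sum of independent indicator variables, one for each tile, and its mean lies between $cn/(2t)$ and~$n/2^K$.
By Chernoff's bound and the local lemma, we may assume that for every vertex this number lies between $cn/(4t)=2\varepsilon n$ and~$2n/2^K$.
As $\varepsilon+2/2^K\leq\beta$, this gives~(i).
Every vertex of~$Z$ has at most $\varepsilon n$ neighbors in~$U$, so every set $U'\subseteq U$ has at least $2|U'|$ neighbors in~$Z$.
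Now (ii) follows from Hall's theorem.
\end{proof}

\subsection{Linking tiles}

Let $H$ be the multigraph whose nodes are the tiles in~$\cT$ and whose edges are the edges of~$\Gamma-B$ between distinct tiles.
The degrees in~$H$ are at most $3nt=3\ell\,2^Kn$.
The next lemma shows that the edge-connectivity of~$H$ is smaller than this bound only by a factor that does not depend on~$K$.

\begin{lemma}
\label{lem:cut}
Every edge cut of~$H$ has more than $2^Kcn/4$ edges.
\end{lemma}

\begin{proof}
Color the tiles of~$\cT$ with two colors, using both, and give each vertex of~$\Gamma-B$ the color of its tile.
Let $X$ be the set of edges of~$\Gamma-B$ whose ends have different colors, and suppose that $|X|\leq 2^Kcn/4$.
We call a vertex \emph{plain} if it is not in~$B$ and is incident with at most $\beta n$ edges of~$X$.
As $|X|=O(n)$, only $O(1)$ vertices outside~$B$ are not plain.
Hence every vertex has at most $2\beta n$ neighbors that are not plain, and at least $cn/2$ plain neighbors.

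We claim that the ends of a walk $x_0,\ldots,x_r$ with $r\leq 3$ have the same color if they are both plain.
Suppose not, and take vertices~$x_i^A$ as in~(h2).
For all but at most $6\beta n$ indices $g\in[m]$, the vertices $x_0^{\{g\}}$ and~$x_r^{\{g\}}$ are plain and have the colors of~$x_0$ and~$x_r$, respectively.
Fix such a~$g$.
At most $4\beta n$ indices $h\neq g$ satisfy $x_i^{\{g,h\}}\in B$ for some~$i$.
For at most $2\beta n$ further indices~$h$, the edge between $x_i^{\{g\}}$ and~$x_i^{\{g,h\}}$ lies in~$X$ for $i=0$ or $i=r$.
Since $6\beta=2c/5$, we obtain at least $(cn/2)^2$ ordered pairs~$(g,h)$ for which $x_0^{\{g,h\}},\ldots,x_r^{\{g,h\}}$ is a walk in~$\Gamma-B$ whose ends have different colors.
Each of these walks contains an edge of~$X$.
By the injectivity in~(h2), an edge together with its position and direction in the walk determines the set~$\{g,h\}$, so each edge arises from at most 12 ordered pairs.
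It follows that $|X|\geq c^2n^2/48$, a contradiction that proves the claim.

As $\Gamma$ is connected and every vertex has a plain neighbor, the claim implies that all plain vertices have the same color.
A tile of the other color has at least $2^K$ vertices outside~$B$, each with at least $cn/2$ plain neighbors.
This gives $|X|\geq 2^Kcn/2$, which is again a contradiction.
\end{proof}

\begin{lemma}
\label{lem:trees}
The multigraph~$H$ has two edge-disjoint spanning trees whose edges together form a matching in~$\Gamma$, such that every tile is incident with fewer than $\Delta$ of these edges.
\end{lemma}

\begin{proof}
Take a partition $\cT=\cT_1\cup\cT_2$ that maximizes the number of edges between the two parts, and let $H'$ consist of these edges.
Then $H'$ contains at least half of the edges of every cut of~$H$, as otherwise we could improve the partition by exchanging the parts on one side of that cut (cf.~\cite{Tho08}).
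By the theorem of Nash-Williams and Tutte~\cite{NW61,Tut61}, a $2s$-edge-connected multigraph has $s$ edge-disjoint spanning trees.
Lemma~\ref{lem:cut} thus yields $s\geq 2^Kcn/20$ edge-disjoint spanning trees in~$H'$.

For $j\leq s$, let $M_j$ be the union of $j$ copies of the graphic matroid of~$H'$.
Its bases are the disjoint unions of $j$ spanning trees.
Assign the value~$128/s$ to the edges of our $s$ trees and~0 to all other edges.
This vector is an average of bases of~$M_{128}$.
Its sum over the edges at a vertex of~$\Gamma$ is at most $3n\cdot 128/s\leq 7680/(2^Kc)\leq 1$, and so its sum over the edges at a tile is at most $7680\ell/c$.
Each edge is incident with two vertices and two tiles.
Applying Lemma~\ref{lem:kls} with $d=4$, we obtain 128 edge-disjoint spanning trees that together have at most~8 edges at each vertex of~$\Gamma$, and at most $\lceil 7680\ell/c\rceil+7<\Delta$ edges at each tile.

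Now assign the value~$1/8$ to the edges of these 128 trees, and discard all other edges.
This vector is an average of bases of~$M_{16}$.
It also lies in the independence polytope of the partition matroid that allows one edge at each vertex of each tile in~$\cT_1$.
By Edmonds' theorem~\cite{Edm70}, the intersection of two matroid independence polytopes is integral, so some basis of~$M_{16}$ is independent in this partition matroid.
Repeating the argument with these 16 trees, the matroid~$M_2$ and the tiles in~$\cT_2$ yields the desired two trees.
\end{proof}

Combining these lemmas, we obtain the main result of this section.
The use of two spanning trees to find an Eulerian subgraph is due to Jaeger~\cite{Jae79}.

\begin{theorem}
\label{thm:general}
For all $c,\ell,C$ and all sufficiently large~$n$, every graph~$\Gamma$ that satisfies \textup{(h1)--(h3)} is Hamilton-connected.
\end{theorem}

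\begin{proof}
Let $u,v,\cT,U,Z$ be as before, and add the edge~$uv$ to~$\Gamma$ if it is missing.
For every $x\in U\setminus\{u,v\}$, consider the path $z,x,z'$, where $z$ and~$z'$ are assigned to~$x$ by Lemma~\ref{lem:ports}.
Also consider the path $z,u,v,z'$, where $z$ is assigned to~$u$ and $z'$ to~$v$.
We regard each of these paths as a \emph{virtual edge} between the tiles that contain its ends.

Let $S_1,S_2$ be the trees from Lemma~\ref{lem:trees}.
The virtual edges together with~$S_1$ form a connected multigraph on~$\cT$.
Pair up its nodes of odd degree, and add the symmetric difference of the paths in~$S_2$ between these pairs.
The resulting multigraph is connected and has only even degrees, so it has an Euler tour.

The ends in~$\Gamma$ of the edges of this tour are all distinct, since virtual edges end in distinct vertices of~$Z$, and $S_1\cup S_2$ is a matching that avoids~$Z$.
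Every tile contains at most $\Delta$ of these ends.
Each passage of the tour through a tile determines a pair of vertices, namely those at which it enters and leaves.
By Lemma~\ref{lem:tile}, we can join these pairs by disjoint paths that cover the tile.
Substituting these paths into the tour, and expanding the virtual edges, gives a Hamilton cycle through~$uv$.
Deleting~$uv$ from it leaves a Hamilton path of~$\Gamma$ from~$u$ to~$v$.
\end{proof}

\section{Gray codes for rooted triangulations}
\label{sec:tri}

In this section we verify conditions (h1)--(h3) for $\Gamma=F_{n,k}$.
All implied constants are absolute, and in particular independent of~$k$.

\subsection{Preliminaries}

The connectivity of~$F_{n,k}$ is known~\cite{Wag36,Avi96}, and we include the short argument.

\begin{lemma}
\label{lem:conn}
The graph~$F_{n,k}$ is connected and has maximum degree at most~$3n$.
\end{lemma}

\begin{proof}
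The degree bound holds because a triangulation has fewer than $3n$ edges.
For connectivity we use induction on~$n$, the case $n=3$ being trivial.
Let $n\geq 4$, let $a$ be the outer vertex labeled~$k$, and let $v_0,\ldots,v_d$ be its neighbors in order, where $av_0$ and~$av_d$ are outer edges.
If $d\geq 3$, then by planarity $v_0v_2$ and~$v_1v_3$ are not both edges, so we can flip~$av_1$ or~$av_2$.
We can therefore reach $d\leq 2$.

If $k=3$, then $d=2$, and deleting~$a$ leaves a triangulation of type~$(n-1,3)$.
If $k\geq 4$ and $d=2$, then we can go on to $d=1$ by flipping~$av_1$, provided that $v_0v_2$ is not an edge.
If it is an edge, then we flip it first.
This is possible and does not affect the edges at~$a$, because the cycle~$av_0v_2$ separates the third vertices of the two faces at~$v_0v_2$.
When $d=1$, deleting~$a$ leaves a triangulation of type~$(n-1,k-1)$.
In both cases, every flip in the smaller triangulation is a flip in the larger one, so the lemma follows by induction.
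\end{proof}

\subsection{Polygons, fillings, and sites}

In the following we work with a concrete representative~$T$ of a triangulation, so that flips keep the names of all vertices.
A \emph{polygon} in~$T$ is a cycle~$P$ with no vertex in its interior.
The edges in its interior are its \emph{diagonals}.
An \emph{outer chord} is an edge in its exterior that joins two vertices of~$P$.
By planarity, no two outer chords cross with respect to the cyclic order of~$P$.
A \emph{filling} of~$P$ is a triangulation of its interior by diagonals, none of which joins the ends of an outer chord.
Replacing the present filling by another one gives a triangulation of the same type.
We let $L(P)$ be the graph on all fillings that can be reached from the present one by flipping diagonals, with these flips as edges.

\begin{lemma}
\label{lem:odd}
If $P$ is a polygon with 17 vertices, then $L(P)$ contains a 5-cycle.
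\end{lemma}

\begin{proof}
Call a vertex of~$P$ \emph{free} if it is not incident with an outer chord.
A flip of a diagonal is always allowed if the new diagonal has a free end.
There is a free vertex~$a$: if outer chords exist, take an inner vertex of a shortest subpath of~$P$ whose ends are joined by one.
As long as some diagonal is not incident with~$a$, some face at~$a$ inside~$P$ has a diagonal as its side opposite to~$a$, and flipping it creates a diagonal at~$a$.
So we can reach the filling in which $a$ is adjacent to all the other vertices $v_1,\ldots,v_{16}$, numbered along~$P$.

Split $v_1,\ldots,v_{16}$ into four blocks of four consecutive vertices.
If no outer chord has both ends in some block, then this block and~$a$ form a pentagon whose five triangulations are all allowed, which gives a 5-cycle.
Otherwise, each block contains a free vertex, by the shortest subpath argument from before.
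Let $u_1,\ldots,u_4$ be such vertices, in this order.
For $j=1,2,3$, flip the diagonals from~$a$ to the vertices strictly between~$u_j$ and~$u_{j+1}$, starting next to~$u_j$.
Each new diagonal has the free end~$u_j$.
Now $a,u_1,\ldots,u_4$ is a pentagon of free vertices, which again gives a 5-cycle.
\end{proof}

An \emph{anchored polygon} is a polygon with one distinguished vertex, its \emph{anchor}.
Its other vertices are called \emph{ordinary}.
Two anchored polygons are \emph{independent} if every common vertex is the anchor of both, and \emph{dependent} otherwise.
Independent polygons share at most one vertex, so changing the filling of one does not affect the fillings available for the other.
The next lemma shows that such changes remain visible after we forget the names of the interior vertices.

\begin{lemma}
\label{lem:rigid}
Let $T'$ and~$T''$ be obtained from~$T$ by choosing fillings for a possibly empty family of pairwise independent anchored polygons.
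Then every isomorphism from~$T'$ to~$T''$ is the identity map.
In particular, different choices give different vertices of~$F_{n,k}$.
\end{lemma}

\begin{proof}
Consider $T$ on the sphere.
Each component of the union of the closed discs bounded by the polygons is a single disc, or several discs joined at one point.
The complement of this union is therefore connected.
Hence the faces outside the polygons, including the outer face, are connected to each other across edges.
These faces are common to~$T'$ and~$T''$.

An isomorphism fixes all vertices of the outer face.
If it fixes all vertices of one of the common faces, then it does the same for each common face that shares an edge with it, because every edge lies in exactly two faces.
So it fixes the vertices of all faces outside the polygons.
This accounts for all vertices, as every side of a polygon lies in such a face.
\end{proof}

In particular, a rooted triangulation has no nontrivial automorphism, and every flip leads to a different vertex of~$F_{n,k}$.

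We define $D:=250$.
A \emph{site} is an anchored polygon with 4 or 17 vertices in which every ordinary vertex is incident with at most $D$ edges other than diagonals of the polygon.
There is no restriction on the degree of the anchor.
Being a site does not depend on the filling of the site itself, nor on the filling of any site independent of it.
A site with 17 vertices is called \emph{large}, and a site with 4 vertices and two fillings is called a \emph{switch}.

\begin{lemma}
\label{lem:local}
The following statements hold for every triangulation~$T$:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item Every vertex is an ordinary vertex of $O(1)$ sites, and every site is dependent with $O(1)$ sites.
\item Consider a flip and a site such that none of the four vertices involved in the flip is an ordinary vertex of the site.
Then the site is still a site after the flip, with the same fillings, and the flip commutes with changing its filling.
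\item A flip changes the number of large sites and the number of switches by~$O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An ordinary vertex of a site has degree at most $D+14$.
A site consists of at most 15 faces that are connected across edges, so each face lies in $O(1)$ sites.
Hence each vertex of degree at most $D+14$ belongs to $O(1)$ sites.
Two dependent sites share such a vertex, which proves~(i).

Every face of a site and every diagonal of any of its fillings contains an ordinary vertex.
So in~(ii), the two faces of the flip lie outside the site, and no filling uses the old or the new edge.
Moreover, the flip changes no edge at an ordinary vertex.
This proves~(ii).
Statement~(iii) follows by applying (i) and~(ii) to the flip and to its reverse.
\end{proof}

\begin{lemma}
\label{lem:many}
For sufficiently large~$n$, every triangulation of type~$(n,k)$ has $\Theta(n)$ large sites and $\Theta(n)$ switches.
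\end{lemma}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:local}~(i).
Call a vertex of degree more than~$D$ a \emph{hub}.
It suffices to find $\Omega(n)$ anchored polygons with 17 vertices in which no ordinary vertex is a hub.
Indeed, each of them is a large site.
By Lemma~\ref{lem:odd}, it has a diagonal that can be flipped.
The quadrilateral around this diagonal contains at most one hub, so it is a switch for a suitable anchor, and each switch arises in this way $O(1)$ times.

Let $h$ be the number of hubs and $S\geq Dh$ the sum of their degrees.

\textbf{Case 1:} $S\geq n/(4D^{17})$.
Any 15 consecutive inner faces around a hub~$a$ form a polygon with 17 vertices, which we anchor at~$a$.
There are at least $\deg(a)-15$ such polygons, and each neighbor of~$a$ lies in at most~16 of them.
By planarity, at most $3h$ edges join two hubs.
Consequently, at least $S-15h-16\cdot 6h\geq S/2$ of these polygons contain no hub except for their anchor.

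\textbf{Case 2:} $S<n/(4D^{17})$.
At most $h+S(1+D+\cdots+D^{16})\leq 2SD^{17}<n/2$ vertices are within distance~17 of a hub.
Let $a$ be any other vertex.
Only $O(1)$ vertices are within distance~17 of~$a$, so there is a vertex~$b$ at a larger distance.
As $T$ is 2-connected, it has a cycle through~$a$ and~$b$.
Choose such a cycle~$P$ that encloses as few faces as possible.

We claim that $P$ is a polygon.
Suppose that a vertex~$x$ lies in its interior.
Adding a vertex in the outer face and joining it to $1,\ldots,k$ turns~$T$ into a maximal planar graph, which is 3-connected.
So there are three paths from~$x$ to~$P$ that are disjoint except for~$x$ and meet~$P$ only in their ends.
They run in the interior of~$P$.
Two of their ends lie on the same one of the two subpaths of~$P$ between~$a$ and~$b$.
Rerouting this subpath through~$x$ along the two paths gives a cycle through~$a$ and~$b$ that encloses fewer faces, a contradiction.

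The polygon~$P$ has more than 17 vertices, and the faces inside it form a tree under adjacency across edges.
Take a subtree of 15 faces that includes a face at~$a$.
It forms a polygon with 17 vertices that contains~$a$ and hence no hub.
Anchoring it at~$a$, we obtain a different anchored polygon for each of the at least $n/2$ choices of~$a$.
\end{proof}

\subsection{Hypercubes and tiles in the flip graph}

We can now establish the two remaining conditions.

\begin{lemma}
\label{lem:h2}
There is an absolute constant $0<c\leq 1$ such that $F_{n,k}$ satisfies~\textup{(h2)} for all sufficiently large~$n$.
\end{lemma}

\begin{proof}
Represent the walk by triangulations $T_0,\ldots,T_r$ on a common vertex set, each obtained from the previous one by a flip.
These flips involve at most 12 vertices.
Discard the $O(1)$ switches of~$T_0$ that have one of them as an ordinary vertex.
By Lemmas~\ref{lem:local}~(i) and~\ref{lem:many}, we can greedily choose $m=\Omega(n)$ pairwise independent switches among the remaining ones, and we number them $1,\ldots,m$.
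By Lemma~\ref{lem:local}~(ii), they are switches of every~$T_i$, and they commute with the flips of the walk.
Let $x_i^A$ be obtained from~$T_i$ by flipping the diagonals of the switches in~$A$.
The map $A\mapsto x_i^A$ is injective by Lemma~\ref{lem:rigid}.
\end{proof}

We fix this constant~$c$, we let $\ell$ be the number of triangulations of a convex 17-gon, and we define~$K$ by~\eqref{eq:const}.

\begin{lemma}
\label{lem:h3}
There is an absolute constant~$C$ such that $F_{n,k}$ satisfies~\textup{(h3)} for all sufficiently large~$n$.
\end{lemma}

\begin{proof}
A \emph{frame} of~$T$ is a sequence $\sigma=(P_0,P_1,\ldots,P_K)$ of pairwise independent sites, where $P_0$ is large and $P_1,\ldots,P_K$ are switches.
If $T$ has $a(T)$ large sites and $b(T)$ switches, then by Lemmas~\ref{lem:local}~(i) and~\ref{lem:many} its number of frames is
\[
N(T)=\big(1+O(1/n)\big)\,a(T)\,b(T)^K=\Theta(n^{K+1}).
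\]
By Lemma~\ref{lem:local}~(iii), a flip changes this number by a factor of $1+O(1/n)$.

Consider all triangulations obtained from~$T$ by choosing a filling in~$L(P_i)$ for each~$i$.
By Lemma~\ref{lem:rigid}, they form a copy of $L(P_0)\cprod Q_K$ in~$F_{n,k}$, which is a tile by Lemma~\ref{lem:odd}.
The sequence~$\sigma$ is a frame of each triangulation~$T'$ in this tile, and it generates the same tile from~$T'$.
We declare all these pairs~$(T',\sigma)$ equivalent.
As there are no nontrivial automorphisms, this is a well-defined equivalence relation on the pairs formed by a vertex of~$F_{n,k}$ and one of its frames, and every vertex~$T$ occurs in exactly $N(T)$ classes.

For each class we pick one member~$(T',\sigma)$ and add $1/N(T')$ to the weight of its tile.
Tiles have diameter~$O(1)$, so each class in which $T$ occurs contributes $(1+O(1/n))/N(T)$.
Therefore, the total weight at~$T$ is $1+O(1/n)$.

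It remains to consider two distinct vertices $T,T'$ of~$F_{n,k}$.
Suppose that $T'$ lies in the tile of some frame~$\sigma$ of~$T$, and let $\sigma'$ be any frame of~$T$ with the same property.
If all sites of~$\sigma'$ were independent of all sites of~$\sigma$, then $T'$ could be obtained both by refilling only~$\sigma$ and by refilling only~$\sigma'$.
Lemma~\ref{lem:rigid}, applied to the union of the two frames, would give $T'=T$.
Hence $\sigma'$ contains one of the $O(1)$ sites that are dependent with a site of~$\sigma$.
There are $O(n^K)$ such frames, each contributing weight $O(n^{-K-1})$, so the tiles containing~$T$ and~$T'$ have total weight~$O(1/n)$.
\end{proof}

Lemmas~\ref{lem:conn}, \ref{lem:h2} and~\ref{lem:h3} verify the assumptions of Theorem~\ref{thm:general} with absolute constants $c,\ell,C$.
This proves our main result.

\begin{theorem}
\label{thm:main}
There is a constant~$n_0$ such that $F_{n,k}$ is Hamilton-connected for all $n\geq n_0$ and all $3\leq k\leq n$.
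\end{theorem}

Choosing two adjacent triangulations as the ends of the path gives a cycle.

\begin{corollary}
\label{cor:gray}
For all $n\geq n_0$ and $3\leq k\leq n$, the rooted triangulations of type~$(n,k)$ can be listed cyclically, each exactly once, so that consecutive ones differ in a single flip.
In particular, this holds for the rooted maximal planar graphs with $n$ vertices.
\end{corollary}

\begin{remark}
\label{rem:small}
A lower bound on~$n$ is necessary.
There are five triangulations of type~$(5,4)$.
One is the wheel, and each of the other four admits only one flip, which leads to the wheel.
So $F_{5,4}$ is a star with four leaves, and it has no Hamilton path.
\end{remark}

\section{Open questions}
\label{sec:open}

Our proof leaves the following questions unanswered.

\begin{itemize}[leftmargin=5mm,itemsep=3pt]
\item For which pairs~$(n,k)$ does $F_{n,k}$ fail to have a Hamilton cycle?
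In particular, does $F_{n,3}$ have one for every $n\geq 5$?
\item Is there an explicit flip Gray code for rooted triangulations in which each step can be computed in time and space polynomial in~$n$?
\item Does the flip graph on \emph{unrooted} maximal planar graphs have a Hamilton cycle for large~$n$?
Theorem~\ref{thm:general} does not apply directly, since the bipyramid has at most two neighbors in this graph, and so condition~(h2) fails.
\end{itemize}

\end{document}
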